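\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The generalized KdV equation with a low power]{On Sobolev solutions to the generalized KdV equation with a low power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real solutions of $\pa_tu+\pa_x^3u\pm|u|^\alpha\pa_xu=0$, $0<\alpha<1$, with no weight and no lower bound on the data. The IVP is shown to be well-posed in $H^s(\R)$ for $1/\alpha<s<7/2+\alpha$, and the upper limit is optimal. For $1<s<3$, solutions whose $H^s$ norm is controlled by that of the data exist if and only if $\alpha(s+1)\ge1$. It follows that the IVP is well-posed in some Sobolev space when $\alpha>(\sqrt{65}-7)/4$, and is ill-posed in every $H^s$, $s>1$, when $\alpha\le(\sqrt{97}-9)/4$.
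\end{abstract}
\maketitle

\section{Introduction}

This paper concerns real valued solutions of the initial value problem (IVP)
\begin{equation}\label{GK}\tag{GK}
\begin{cases}
\pa_tu+\pa_x^3u\pm|u|^\alpha\pa_xu=0,& x\in\R,\ t\ge0,\ \alpha\in(0,1),\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The value $\alpha=1$ with $u$ in place of $|u|$ gives the Korteweg--de Vries equation, and $\alpha=1/2$ gives Schamel's equation \cite{Sch}. The nonlinear term is $\pa_xf(u)$ with $f(r)=\pm|r|^\alpha r/(1+\alpha)$. If $F'=f$ and $F(0)=0$, the mass $\int u^2$ and the energy $\int(\frac12u_x^2-F(u))$ are formally conserved. The difficulty is that $f'$ is only H\"older continuous at the origin.

Linares, Miyazaki and Ponce \cite{LMP} adapted an idea of Cazenave and Naumkin \cite{CN} to keep the solution away from zero. With $m=[1/\alpha]+1$ and an integer $s\ge2m+4$, they proved local well-posedness for real or complex $u_0\in H^s(\R)$ such that
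\begin{equation}\label{old}
\jb x^mu_0\in L^\infty,\qquad \jb x^m\pa_x^ju_0\in L^2\ \ (1\le j\le4),\qquad \inf_x\jb x^m|u_0(x)|>0 .
\end{equation}
Friedman, Ria\~no, Roudenko, Son and Yang \cite{FRRSY} extended this to real $m>1/(2\alpha)$. Earlier, Ginibre, Tsutsumi and Velo \cite{GT,GTV} had obtained existence and uniqueness of real $L^2$ and $H^1$ solutions for rough nonlinearities. They need no lower bound, but they assume decay as $x\to+\infty$.

We ask whether all of \eqref{old} can be dropped. The answer depends on $\alpha$. Solutions are understood in the sense of distributions.

\begin{theorem}\label{T1}
Let $1/\alpha<s<7/2+\alpha$ and $R>0$. There is $T>0$ such that every $u_0$ with $\|u_0\|_{H^s}\le R$ generates a solution $u\in C([0,T];H^s(\R))$ of \eqref{GK}, which is unique in $L^\infty([0,T];H^s(\R))$. The map $u_0\mapsto u$ is continuous from this ball into $C([0,T];H^s(\R))$, and
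\[
\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{L^2}\le C\|u_0-\tilde u_0\|_{L^2}.
\]
If $\alpha\ge1/2$, then $T$ may be taken arbitrarily large.
\end{theorem}

\begin{remark}
The range of $s$ is nonempty exactly when $\alpha>\alpha_0:=(\sqrt{65}-7)/4=0.2655\ldots$ For such $\alpha$ the theorem applies to all real data of \cite{LMP,FRRSY}. It also applies to solitary waves, to compactly supported data and to data that change sign, which \eqref{old} excludes.
\end{remark}

Existence with a bound on the norm requires less regularity.

\begin{theorem}\label{T2}
Let $1<s<3$, $\alpha(s+1)\ge1$ and $R>0$. There are $T,C>0$ such that every $u_0$ with $\|u_0\|_{H^s}\le R$ generates a solution $u\in C([0,T];H^s(\R))$ of \eqref{GK} with $\sup_t\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}$. If $\alpha\ge1/2$, then $T$ may be taken arbitrarily large.
\end{theorem}

The last result shows that the conditions $s<7/2+\alpha$ and $\alpha(s+1)\ge1$ are both necessary.

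\begin{theorem}\label{T3}
\textup{(i)} Let $s\ge7/2+\alpha$ and let $u_0\in H^s(\R)$ have a simple zero. Then \eqref{GK} has no solution in $L^\infty([0,T];H^s(\R))$ for any $T>0$.

\textup{(ii)} Let $s>0$, $s\ne1$ and $\alpha(s+1)<1$. For every $\delta>0$ there are $T\in(0,\delta)$ and $u_0\in C_c^\infty(\R)$ with $\|u_0\|_{H^s}<\delta$ such that every solution $u\in C([0,T];H^s(\R))$ with $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ satisfies $\|u(T)\|_{H^s}>1/\delta$.
\end{theorem}

\begin{remark}
The condition on the mass in (ii) is automatic when $s>1$. If $\alpha\le\alpha_1:=(\sqrt{97}-9)/4=0.2122\ldots$, then $1/\alpha-1\ge7/2+\alpha$, so \eqref{GK} is ill-posed in every $H^s(\R)$ with $s>1$. For these powers some hypothesis beyond Sobolev regularity is unavoidable.
\end{remark}

\begin{remark}
We do not decide well-posedness for $\alpha_1<\alpha\le\alpha_0$, and we do not claim that the lower limit $1/\alpha$ in Theorem \ref{T1} is optimal. Theorem \ref{T2} does not assert uniqueness. The proofs use the Hamiltonian structure and do not cover the complex data allowed in \cite{LMP}.
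\end{remark}

To prove Theorems \ref{T1} and \ref{T2} we localize the solution in time frequency. The energy identity for the localized solution contains no spatial derivative of $f(u)$. The use of time derivatives for rough nonlinearities goes back to Kato \cite{Ka2}. Pineau and Taylor \cite{PT} developed it, with a time truncation of the nonlinearity, to find the sharp upper limit $p+5/2$ for the Schr\"odinger equation with nonlinearity $|u|^{p-1}u$. With $p=1+\alpha$ this is our upper limit, and the elliptic obstruction behind Theorem \ref{T3}(i) is theirs.

For Theorem \ref{T2} we show that the energy flux between frequencies vanishes on a monochromatic wave. The distance to such waves is then controlled by interaction Morawetz estimates in the style of \cite{PV,IT}. For Theorem \ref{T3}(ii) we send three high frequency waves through a slowly varying background, chosen to keep one resonance of high order in phase. Phase matching by the medium is an idea from nonlinear optics \cite{ABDP}, and the stability estimate is the relative entropy argument of \cite{Da}.

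Throughout, $K,M,N\ge1$ are dyadic unless stated otherwise, and $h=N^{-3}$. Fix an even $\varphi_1\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Put $\varphi_N(\xi)=\varphi_1(\xi/N)-\varphi_1(2\xi/N)$ for $N\ge2$, $P_N=\varphi_N(D_x)$ and $U(t)=e^{-t\pa_x^3}$. Section 2 collects the auxiliary estimates, and Section 3 contains the proofs of the theorems.

\section{Preliminaries}

We begin with a short time Strichartz estimate of the type introduced in \cite{KT}.

\begin{lemma}\label{LS}
Let $\frac12\le|I|\le1$ and let $W,G\in L^2(I\times\R)$ satisfy $W_t+W_{xxx}=G_x$. Then, for $2\le r<\infty$,
\[
\|P_NW\|_{L^2_tL^\infty_x}\ls\|P_NW\|_{L^2}+\|P_NG\|_{L^2},\qquad \|W\|_{L^2_tL^r_x}\ls\|W\|_{L^2}+\|G\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For $N=1$ use Bernstein's inequality. For $N\ge2$ use $\||D_x|^{1/4}U(t)\phi\|_{L^4_tL^\infty_x}\ls\|\phi\|_{L^2}$ from \cite{KPV}. On an interval $J$ of length $\sim1/N$ it gives
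\[
\|P_NW\|_{L^2_JL^\infty_x}\ls N^{-1/2}\big(\inf_{t\in J}\|P_NW(t)\|_{L^2}+N\|P_NG\|_{L^1_JL^2_x}\big).
\]
Apply Cauchy--Schwarz in time, square, and sum over $J$. The second estimate follows by interpolation with $L^2$ and the Littlewood--Paley inequality.
\end{proof}

Call $f\in C^1(\R)\cap C^3(\R\setminus\{0\})$ \emph{admissible} if $|f^{(j)}(r)|\le C_0|r|^{1+\alpha-j}$ for $0\le j\le3$, with a fixed $C_0$. The class is invariant under $f\mapsto\lambda^{-1-\alpha}f(\lambda\,\cdot)$. It contains the flux of \eqref{GK} and its regularizations $f_\nu$, defined by $f_\nu(0)=0$ and $f_\nu'(r)=\pm((\nu^2+r^2)^{\alpha/2}-\nu^\alpha)$. Admissible functions satisfy $\|f(v)\|_{H^1}\ls\|v\|_{H^1}^{1+\alpha}$ and
\begin{equation}\label{tay}
\begin{aligned}
|f'(r+d)-f'(r)|&\ls|d|(|r|+|d|)^{\alpha-1},\\
|f(r+d)-f(r)-f'(r)d|&\ls d^2(|r|+|d|)^{\alpha-1}.
\end{aligned}
\end{equation}
The next bound is of a known type (see \cite{PT} and its references). We prove it because we need it uniformly in $f$.

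\begin{lemma}\label{LM}
If $f$ is admissible and $\sigma<3/2+\alpha$, then $\|f(v)\|_{H^\sigma}\ls\|v\|_{H^2}^\alpha\|v\|_{H^3}$.
\end{lemma}

\begin{proof}
We may assume $\|v\|_{H^2}=1$. Let $g=f'(v)$ and let $\Delta$ be the forward difference of step $y\in(0,1)$. It suffices to prove $\|\Delta^2(gv')\|_{L^2}\ls y^{\alpha+\theta/2}\|v\|_{H^3}$ for each $\theta\in(0,1)$. Since $|\Delta g|\ls y^\alpha$, all terms of the Leibniz formula except $v'\Delta^2g$ are $O(y^{1+\alpha}\|v\|_{H^3})$ in $L^2$.

Put $m(x)=\sup_{[x,x+2]}|v''|$, so that $\|m\|_{L^2}\ls\|v\|_{H^3}$. We claim that
\[
|v'\Delta^2g|\ls y^{1+\alpha}m+y^{\alpha+\theta/2}|v'|^{1+\theta/2}|v|^{-\theta/2}\quad\text{a.e.}
\]
This is clear where $|v'(x)|\le ym(x)$. Elsewhere put $d=y|v'(x)|$. Then $|v'|\le3|v'(x)|$ and $|v-v(x)|\le6d$ on $[x,x+2y]$. If $|v(x)|\le12d$, then $|\Delta^2g|\ls d^\alpha$. If not, $|\Delta^2g|\ls|v|^{\alpha-2}d^2+y^2m|v|^{\alpha-1}$. Both bounds imply the claim. Finally, integrating by parts with $(|v|+\kappa)^{-\theta}$ in place of $|v|^{-\theta}$ and letting $\kappa\to0$,
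\[
\int|v'|^{2+\theta}|v|^{-\theta}\le\frac{1+\theta}{1-\theta}\int|v|^{1-\theta}|v'|^\theta|v''|\ls1.\qedhere
\]
\end{proof}

We shall use frequency envelopes \cite{Tao}. Given $1<s<7/2+\alpha$, fix $s'>s$ with $s'<3$ if $s<3$, and $s'<7/2+\alpha$ otherwise. Let $\kappa(M,N)=\min\{M/N,(M/N)^{s'}\}$ and $k\in\{1,s\}$. For $u\in L^\infty(I;H^s)$ with initial value $u_0$ put
\begin{align*}
b_N&=\sup_M\kappa(M,N)\|P_Mu\|_{L^\infty_tL^2_x}+N^{-s'}\|u\|_{L^\infty_tH^k},\\
c_N&=\sup_M\kappa(M,N)\|P_Mu_0\|_{L^2}+N^{-s'}\|u_0\|_{H^s}.
\end{align*}
Then $\|N^sc_N\|_{\ell^2}\sim\|u_0\|_{H^s}$, and $b_N\ls N^{-r}\|u\|_{L^\infty_tH^r}$ for $k\le r\le s$. Both sequences satisfy
\begin{equation}\label{env}
(M/N)^{s'}b_M\le b_N\le(M/N)b_M\qquad(M\le N).
\end{equation}

\begin{lemma}\label{LE}
If $\|P_Nu\|_{L^\infty_tL^2_x}\le C_1c_N+\theta b_N$ for all $N$, with $\theta$ small, then $b_N\ls c_N$.
\end{lemma}

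\begin{proof}
By \eqref{env}, $b_N\le C_1c_N+\theta b_N+N^{-s'}\|u\|_{L^\infty_tH^s}$, so $b_N\ls c_N+N^{-s'}\|u\|_{L^\infty_tH^s}$. Insert this in the hypothesis and sum. We get $\|u\|_{L^\infty_tH^s}\ls\|u_0\|_{H^s}+\theta\|u\|_{L^\infty_tH^s}$, and the claim follows.
\end{proof}

The next lemma says that a function is seldom smaller than its own increment. It is related to the results of Bourdaud--Meyer \cite{BM} and Oswald \cite{Os} on $v\mapsto|v|$. Let $\Psi(r,d)=|d|^{3/2}(|r|+|d|)^{-1/2}$, a Lipschitz function on $\R^2$, and
\[
\Phi_J(v;h)^2=\frac1h\iint_{t,t'\in J,\ |t-t'|\le h}\ \int_\R\Psi\big(v(t),v(t')-v(t)\big)^2\,dx\,dt\,dt'.
\]

\begin{lemma}\label{LZ}
Let $(b_N)$ satisfy \eqref{env} with $s'<9/2$, and let $\|v\|_{L^\infty([0,1];L^2)}\le b_1$. Suppose that for each $M$ and each interval $J\subset[0,1]$ of length $M^{-3}$ there is $\ell(x,t)$, affine in $t$, with $\|v-\ell\|_{L^\infty_JL^2_x}\le b_M$. Then $\Phi_{[0,1]}(v;N^{-3})\ls b_N$.
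\end{lemma}

\begin{proof}
Let $N=KM$ with $K\ge2$, and let $|J|=H=M^{-3}$. Fix $x$, and put $\beta=|\pa_t\ell|$ and $L=\sup_J|\ell|+\beta H$. The contribution of this $x$ to $\Phi_J(\ell;H)^2$ is $\gtrsim\beta^3H^4/L$. Its contribution to $\Phi_J(\ell;h)^2$ is
\[
\ls\int_J\frac{(\beta h)^3}{|\ell|+\beta h}\,dt\ls\frac{(\beta h)^3H}{L}\log K,
\]
as one sees by treating $L\ge4\beta H$ and $L<4\beta H$ separately. Hence $\Phi_J(\ell;h)\le C\gamma_K\Phi_J(\ell;H)$, where $\gamma_K=K^{-9/2}(\log K)^{1/2}$. As $\Psi$ is Lipschitz, the same inequality holds for $v$ with the additional term $CH^{1/2}b_M$.

Square and sum over the intervals $J=[jH/2,jH/2+H]\subset[0,1]$. Each pair $t,t'$ with $|t-t'|\le h$ lies in one of them. For $\phi_N=\Phi_{[0,1]}(v;N^{-3})/b_N$ we obtain $\phi_N\le CK^{s'}(\gamma_K\phi_{N/K}+1)$. Fix $K$ with $CK^{s'}\gamma_K\le1/2$. Since $\Psi\le|d|$, we have $\phi_N\ls1$ for $N<K$, and the lemma follows by induction.
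\end{proof}

Finally, fix $\zeta\in C_c^\infty((-1,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$, and consider
\begin{equation}\label{reg}
u_t+u_{xxx}+\zeta(t)\pa_xf_\nu(u)=0,\qquad u(0)=u_0\in H^\infty .
\end{equation}
With $1$ in place of $\zeta$, Kato \cite{Ka1} proved that there is a unique global $H^\infty$ solution, which depends continuously on the data. His proof applies to \eqref{reg}. The local theory is unchanged and the mass is conserved. Moreover,
\[
\frac d{dt}\int\Big(\frac12u_x^2-\zeta F_\nu(u)\Big)=-\zeta'\int F_\nu(u),\qquad
\Big|\frac d{dt}\int\Big(u_{xx}^2-\frac53\zeta f_\nu'(u)u_x^2\Big)\Big|\le C\int(u_x^2+|u_x|^5),
\]
where $C$ depends on $\nu$ and on the $H^1$ bound. These relations control the $H^2$ norm. With or without $\zeta$, the first one gives, uniformly in $\nu$,
\begin{equation}\label{H1}
\|u\|_{L^\infty(\R;H^1)}\ls\|u_0\|_{H^1}\quad\text{if }\|u_0\|_{H^1}\le1.
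\end{equation}

\section{Proof of the main results}

\subsection{Estimates for $s>1/\alpha$}

\begin{proposition}\label{PA}
Let $1/\alpha<s<7/2+\alpha$. Put $s_0=5/2$ if $\alpha\ge1/2$ and $s\ge3$, and $s_0=s$ otherwise. There is $\e_0>0$ such that the following holds for every admissible $f$ and all solutions $u,\tilde u\in L^\infty([0,1];H^s)$ of $u_t+u_{xxx}+\pa_xf(u)=0$.

\textup{(i)} If $\e:=\|u\|_{L^\infty_tH^{s_0}}\le\e_0$, then $\|P_Nu\|_{L^\infty_tL^2_x}\ls c_N$.

\textup{(ii)} If $\e:=\|u\|_{L^\infty_tH^s}+\|\tilde u\|_{L^\infty_tH^s}\le\e_0$, then $\|u-\tilde u\|_{L^\infty_tL^2_x}\ls\|u_0-\tilde u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularity in time.} Take $k=s$ in the definition of $b_N$. By Lemma \ref{LM} if $s\ge3$, and by the $H^1$ bound for $f(u)$ if $s<3$,
\begin{equation}\label{fM}
\|P_Mf(u)\|_{L^2}\ls\e^\alpha M^{2-s'}\|u\|_{H^s}\le\e^\alpha M^2b_M.
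\end{equation}
Duhamel's formula gives
\begin{equation}\label{duh}
\|u(t+\sigma)-U(\sigma)u(t)\|_{L^2}\ls|\sigma|\,\e^\alpha\|u\|_{L^\infty_tH^1}.
\end{equation}
Hence, for $0\le\sigma\le h$ and $1\le r\le s$,
\begin{equation}\label{inc}
\|u(t+\sigma)-u(t)\|_{L^2}\ls N^{-\min(r,3)}\|u\|_{L^\infty_tH^r}.
\end{equation}
When $s<3$, the left side is also $\ls b_N$, by \eqref{duh} and \eqref{env}.

Put $q=u_{xx}+f(u)$ and $g_\sigma=f(u(t+\sigma))-f(u(t))$. Then $\|P_Mq\|_{L^2}\ls M^2b_M$. Since $s'\le\min(s,3)+2$, we also have $\|g_\sigma\|_{L^2}\ls\e^\alpha N^2b_N$. Duhamel's formula can be rewritten as
\begin{equation}\label{duh2}
u(t+\sigma)=u(t)+(U(\sigma)-1)\pa_x^{-2}q(t)-\int_0^\sigma U(\sigma-\sigma')\pa_xg_{\sigma'}\,d\sigma'.
\end{equation}
Apply $P_{\le N}$ and expand $U(\sigma)$ to first order. For $0\le\sigma\le h$ we get
\begin{equation}\label{aff}
\|u(t+\sigma)-P_{\le N}(u(t)-\sigma q_x(t))\|_{L^2}\ls\sum_{M>N}b_M+h^2\sum_{M\le N}M^6b_M+b_N\ls b_N.
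\end{equation}
So Lemma \ref{LZ} applies to $u$.

\emph{Step 2: the nonlinear factors.} Let $N\ge2$. We work on $t\in[0,1-h]$, $\tau\in(0,1)$, and put $d=u(t+h\tau)-u(t)$. Define
\[
(A_0,A_1)=\begin{cases}(|d|,\ |d|^\alpha)&\text{if }s<3,\\ \big(\Psi(u,d),\ |d|^{1/2}(|u|+|d|)^{\alpha-1/2}\big)&\text{if }s\ge3.\end{cases}
\]
By \eqref{tay} and Step 1,
\begin{equation}\label{AA}
\begin{gathered}
|f'(u+d)-f'(u)|\ls A_1\ls\e^\alpha,\qquad\|A_0\|_{L^2_{x,t,\tau}}\ls b_N,\\
|f(u+d)-f(u)-f'(u)d|\ls A_0A_1.
\end{gathered}
\end{equation}
Let $\|Y\|_S=\|Y\|_{L^\infty_tL^2_x}+\|Y\|_{L^2_tL_x^{4/(1-\alpha)}}$. We claim that for some $\eta\in(0,1)$, and all $X(x,t,\tau)$ and $Y(x,t)$,
\begin{equation}\label{tri}
\iiint A_1|X||Y|\ls\e^\alpha N^{-1-\eta}\|X\|_{L^2_{x,t,\tau}}\|Y\|_S.
\end{equation}
If $s<3$, put $\beta=\alpha$. If $s\ge3$ and $\alpha>1/3$, put $\beta=\min(\alpha,1/2)$. In both cases $A_1\ls\e^{\alpha-\beta}|d|^\beta$ and $\beta\min(s_0,3)>1$. So \eqref{inc} bounds $A_1$ in $L^\infty_{t,\tau}L_x^{2/\beta}$ by $C\e^\alpha N^{-1-\eta}$, and we place $Y$ in $L^2_tL_x^{2/(1-\beta)}$. In the remaining case $\alpha\le1/3$ and $s>3$. Then $A_1\le A_0^\alpha$, so $\|A_1\|_{L^{2/\alpha}}\ls(\e N^{-s})^\alpha$. We place $Y$ in $L^{2/(1-\alpha)}_{x,t}$, which $S$ controls because $2/(1-\alpha)\le3$. This proves \eqref{tri}.

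\emph{Step 3: proof of} (i). Choose $0\le\phi\in C_c^\infty((0,1/8))$ with $\int\phi=1$, and put $\psi=\phi''$ and $m(z)=\int\psi(\tau)e^{i\tau z}d\tau$. Then $|m(z)|\ls\min(z^2,z^{-2})$, and $m(z)\ne0$ for $0<|z|\le8$. Define
\[
Qv(t)=\int\psi(\tau)v(t+h\tau)\,d\tau,\qquad W=Qu.
\]
Integrating \eqref{duh2} against $\psi$ gives
\[
W=m(hD_x^3)\big(u+\pa_x^{-2}f(u)\big)-h\int_0^1m_\sigma(hD_x^3)\pa_xg_{h\sigma}\,d\sigma,
\]
where $m_\sigma(z)=\int_\sigma^1\psi(\tau)e^{i(\tau-\sigma)z}d\tau=O(\jb z^{-1})$. By Step 1,
\begin{equation}\label{conv}
W=m(hD_x^3)u+E,\qquad\|E\|_{L^2}+N^{-1}\|E_x\|_{L^2}\ls\e^\alpha b_N.
\end{equation}
In particular $\|W\|_{L^\infty_tL^2_x}\ls b_N$.

Let $a=f'(u)$ and $\bar a(t)=\int\phi(\tau)a(t+h\tau)d\tau$. By \eqref{AA},
\[
|Qf(u)-aW|\ls\int A_0A_1\,d\tau,\qquad|a-\bar a|+h|\bar a_t|\ls\int A_1\,d\tau.
\]
Thus $\|Qf(u)\|_{L^2_{x,t}}\ls b_N$, and Lemma \ref{LS} gives $\|W\|_S\ls b_N$. The same argument with $\psi'$ in place of $\psi$ gives $\|hW_t\|_S\ls b_N$.

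Multiply $W_t=-\pa_x(W_{xx}+Qf(u))$ by $W_{xx}+Qf(u)$, which belongs to $H^1$. We get $\frac12\frac d{dt}\int W_x^2=\int W_tQf(u)$, that is,
\begin{equation}\label{en}
\frac d{dt}\int(W_x^2-\bar aW^2)=-\int\bar a_tW^2+2\int W_t\big(Qf(u)-\bar aW\big).
\end{equation}
By \eqref{tri}, the right side has $L^1_t$ norm $\ls\e^\alpha N^{2-\eta}b_N^2$. Using \eqref{conv} at the times $0$ and $t$, we conclude that
\[
\|P_Nu(t)\|_{L^2}\ls c_N+\e^{\alpha/2}b_N\qquad(0\le t\le1-h).
\]
On $[1-h,1]$, the norm $\|P_Nu\|_{L^2}$ changes by at most $ChN\|P_Nf(u)\|_{L^\infty_tL^2_x}\ls\e^\alpha b_N$. This last remark also covers $N=1$. Lemma \ref{LE} now gives (i).

\emph{Step 4: proof of} (ii). Let $w=u-\tilde u$ and $\omega=\|w\|_{L^\infty_tL^2_x}$. Then
\[
w_t+w_{xxx}+\pa_x(aw)=0,\qquad a=\int_0^1f'(\tilde u+\theta w)\,d\theta.
\]
The bounds \eqref{inc} and \eqref{aff}, with $\e N^{-s}$ in place of $b_N$, pass to the convex combinations $\tilde u+\theta w$. Hence $|a(t+h\tau)-a(t)|\ls A_1$ for a function $A_1$ that satisfies \eqref{tri}.

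Put $W=Qw$ and define $\bar a$ as before. Lemma \ref{LS} gives $\|W\|_S+\|hW_t\|_S\ls\|w\|_S\ls\omega$. Identity \eqref{en} holds with $Q(aw)$ in place of $Qf(u)$, and
\[
Q(aw)-\bar aW=\int\psi(\tau)\big(a(t+h\tau)-\bar a(t)\big)w(t+h\tau)\,d\tau.
\]
So \eqref{tri} gives $\|W_x(t)\|_{L^2}^2\le\|W_x(0)\|_{L^2}^2+C\e^\alpha N^{2-\eta}\omega^2$. Also,
\[
W=m(hD_x^3)w-h\int_0^1m_\sigma(hD_x^3)\pa_x(aw)(t+h\sigma)\,d\sigma,
\]
and the $x$ derivative of the last term is $O(N^{-1}\e^\alpha\omega)$ in $L^2$. Treating the last time interval as in Step 3, we find for $N\ge2$
\[
\|P_Nw(t)\|_{L^2}^2\ls N^{-2}\|\pa_xm(hD_x^3)w(0)\|_{L^2}^2+\e^\alpha N^{-\eta}\omega^2 .
\]
Likewise $\|P_1w(t)\|_{L^2}\ls\|w(0)\|_{L^2}+\e^\alpha\omega$. Summing gives $\omega^2\ls\|w(0)\|_{L^2}^2+\e^\alpha\omega^2$.
\end{proof}

\subsection{The estimate for $\alpha(s+1)\ge1$}

\begin{proposition}\label{PB}
Let $1<s<3$, $s_0\in\{1,s\}$ and $\alpha(s_0+1)\ge1$. There is $\e_0>0$, independent of $\nu$, such that every solution of \eqref{reg} with $\e:=\|u\|_{L^\infty(\R;H^{s_0})}\le\e_0$ satisfies $\|P_Nu\|_{L^\infty_tL^2_x}\ls c_N$.
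\end{proposition}

\begin{proof}
Write $f=f_\nu$ and assume $u\ne0$. Take $I=\R$ and $k=1$ in the definition of $b_N$. Then $b_N\ls\e N^{-s_0}$, so
\begin{equation}\label{crit}
N^{1-\alpha}b_N^\alpha\ls\e^\alpha.
\end{equation}
In this proof $\|F\|_p=\sup_{|J|=1}\|F\|_{L^p(\R\times J)}$, $\|F\|_*=\|F\|_{L^\infty_tL^2_x}$ and $F^\tau=F(\cdot,\cdot+\tau)$. We write $F=\mathcal O(\beta)$ if $\|F\|_2+\|F\|_{L^\infty_tL^1_x}\ls\beta$.

\emph{Step 1: blocks.} Let $\Lambda=|D_t|^{1/3}$. We use $\lambda$ for the value of its symbol. Decompose
\[
u=u_1+2\Re\sum_{N\ge2}u_N,\qquad u_1=\varphi_1(\Lambda)u,\quad u_N=\varphi_N(\Lambda)1_{D_t>0}\,u.
\]
A \emph{block} at frequency $N\ge2$ is a function $v=mu$, where $m=m_0(\Lambda/N)1_{D_t>0}$ and $m_0$ is smooth, complex valued and supported in $[1/2,2]$. We normalize $m_0$ in $C^j$ for a large fixed $j$. Define the local averages
\[
[F]_j(x,t)^2=\int\jb\sigma^{-j}|F(x,t+h\sigma)|^2d\sigma,\qquad[F]=[F]_5,\qquad\mu_N=[u-u(x,t)].
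\]
Smooth compactly supported multipliers in $hD_t$ are bounded for these norms. They also satisfy $|mF(t+h\sigma)|\ls\jb\sigma^5\int\jb{\sigma'}^{-5}|F(t+h\sigma')|d\sigma'$. Estimate \eqref{duh} remains valid, so $\|u(t+h\sigma)-u(t)\|_{L^2}\ls\jb\sigma b_N$ and $\|\mu_N\|_*\ls b_N$. Since $m$ annihilates constants, $|v|\ls[v]\ls\mu_N$ and $|mf(u)|\ls\e^\alpha\mu_N$.

A block solves $v_t+v_{xxx}+G_x=0$ with $G=m(\zeta f(u))$. If $h^{-1}\psi(\cdot/h)$ is the reflected kernel of $m$, then
\[
G-\zeta\,mf(u)=\int\psi(\sigma)(\zeta^{h\sigma}-\zeta)\big(f(u^{h\sigma})-f(u)\big)d\sigma+f(u)\,m\zeta,
\]
and $m\zeta=O(h^2)$. Hence
\begin{equation}\label{G}
\|G-\zeta\,mf(u)\|_*\ls h\e^\alpha b_N,\qquad\|G\|_*\ls\e^\alpha b_N.
\end{equation}
The equation reads $(\xi^3-\lambda^3)\hat v=\xi\hat G$. So $E=v_x-i\Lambda v$ is obtained from $G$ by the multiplier $i\xi/(\xi^2+\xi\lambda+\lambda^2)$, and
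\begin{equation}\label{E}
N\|E\|_*+\|E_x\|_*+\|v_{xx}+\Lambda^2v\|_*\ls b_N.
\end{equation}
In the same way, the part of $v$ at spatial frequencies $|\xi|\not\sim N$ is $O(N^{-3/2}b_N)$ in $L^\infty$. Lemma \ref{LS} applies to the remaining part. Thus $\|v\|_{L^2_JL^\infty_x}\ls b_N$ on unit intervals $J$, and therefore
\begin{equation}\label{prod}
vF=\mathcal O(b_N\|F\|_*),\qquad[v]F=\mathcal O(b_N\|F\|_*).
\end{equation}

Let $\Y\ge1$ be the least constant such that, for all $\tau\in\R$,
\begin{align}
\|u_Nu_M^\tau\|_2&\le\Y N^{-1}b_Nb_M&&(1\le M\le N/32),\label{B1}\\
\|\Lambda u_N\,\overline{u_M^\tau}-u_N\overline{\Lambda u_M^\tau}\|_2&\le\Y b_Nb_M&&(2\le M\le N\le2^{12}M).\label{B2}
\end{align}
It is finite, because $u$ is smooth and $b_N\ge N^{-3}\|u\|_{L^\infty_tH^1}$. We shall prove $\Y\ls1$.

By Bernstein's inequality, $u_K(t+h\sigma)-u_K(t)$ is an integral of time translates of $u_K$ against a measure of mass $\ls\min(1,|\sigma|K^3/N^3)$. Therefore, for any $F$,
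\begin{equation}\label{transl}
\big\|F\,[u_K-u_K(x,t)]\big\|_2\ls\min(1,K^3/N^3)\sup_\tau\|Fu_K^\tau\|_2.
\end{equation}

\emph{Step 2: the flux between frequencies.} We claim that every block satisfies
\begin{equation}\label{src}
\Im(\overline{\Lambda v}\,mf(u))=\pa_t\mathcal C+\varrho,\qquad|\mathcal C|\ls N^{-2}\e^\alpha[v]\mu_N,\quad\|\varrho\|_1\ls(\e\Y)^\alpha b_N^2.
\end{equation}
For $N<2^7$ take $\mathcal C=0$. For $N\ge2^7$ put
\[
z=\sum_{N/4\le K\le4N}u_K,\qquad Z=\sum_{2^{-7}N<K<2^7N}u_K,\qquad u=B+2\Re Z+u_{\rm hi}.
\]
Here $B$ contains the frequencies $K\le2^{-7}N$ and $u_{\rm hi}$ contains those with $K\ge2^7N$. Let $R=[B-B(x,t)]+[u_{\rm hi}]$. Then $[v]\ls[z]\ls[Z]_2$ and $\|[Z]_2+R\|_*\ls b_N$. By \eqref{B1}, \eqref{transl} and \eqref{env},
\begin{equation}\label{zR}
\|[z]R\|_2\ls\Y N^{-1}b_N^2.
\end{equation}

At each point $(x,t)$ let $\lambda_0\in\R$ minimize $[(\Lambda-\lambda_0)Z]_2$, and call the minimum $N\rho$. Then $\rho\ls[Z]_2$. With the inner product of $[\,\cdot\,]_2$ we have
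\begin{align*}
2N^2\rho^2[Z]_2^2&=2[\Lambda Z]_2^2[Z]_2^2-2(\Re\langle\Lambda Z,Z\rangle)^2\le2[\Lambda Z]_2^2[Z]_2^2-2\Re\big(\langle\Lambda Z,Z\rangle^2\big)\\
&=\iint\big|\Lambda Z^{h\sigma}\,\overline{Z^{h\sigma'}}-Z^{h\sigma}\,\overline{\Lambda Z^{h\sigma'}}\big|^2\jb\sigma^{-2}\jb{\sigma'}^{-2}d\sigma\,d\sigma'.
\end{align*}
Together with \eqref{B2} and \eqref{zR}, this gives
\begin{equation}\label{Pi}
\|\Pi\|_2\ls\Y N^{-1}b_N^2,\qquad\Pi:=\rho[Z]_2+[z]R.
\end{equation}

Let $\mathcal A=\chi(hD_t)$, where $\chi\in C_c^\infty((-4^{-3},4^{-3}))$ is real and even, with $\chi(0)=1$. Then $1-\mathcal A=\pa_t(\mathcal K*\cdot)$, where $\mathcal K$ is bounded and decays rapidly on the scale $h$. Put
\[
\bar a=\mathcal Af'(B),\qquad\Gamma=\Im\big(\overline{\Lambda v}\,(mf(u)-\bar av)\big),\qquad S(\lambda_1,\lambda_2)=\lambda_1^2+\lambda_1\lambda_2+\lambda_2^2.
\]
We have $\Im(v\overline{\Lambda v})=\pa_tY$, where $Y$ is the bilinear expression in $(v,\bar v)$ with symbol $1/(2S)$. In particular $|Y|\ls N^{-2}[v]^2$. So the identity in \eqref{src} holds with
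\[
\mathcal C=\mathcal K*\Gamma+\bar aY,\qquad\varrho=\mathcal A\Gamma-\bar a_tY,
\]
and the bound for $\mathcal C$ follows from Step 1.

Fix $(x,t)$ and let $B_0=B(x,t)$. As $f'$ is $\alpha$-H\"older, $h|\bar a_t|\ls R^\alpha$ and $|\bar a(t+h\sigma)-f'(B_0)|\ls\jb\sigma^5R^\alpha$. Hence $\varrho=\Sigma(u)+O(N[z]^2R^\alpha)$, where
\[
\Sigma(y)=\mathcal A\Im\big(\overline{\Lambda my}\;m\tilde f(y)\big)(t),\qquad\tilde f(r)=f(r)-f(B_0)-f'(B_0)(r-B_0).
\]
Note that $|\tilde f(r)-\tilde f(r')|\ls|r-r'|(|r-B_0|+|r'-B_0|)^\alpha$.

Suppose first that $\lambda_0\notin[N/4,4N]$. Then $v=m(\Lambda-\lambda_0)^{-1}(\Lambda-\lambda_0)Z$, so $[v]\ls\rho$, and
\[
|\Sigma(u)|\ls N[v]([Z]+R)^{1+\alpha}\ls N\big(\rho[Z]_2^{1+\alpha}+[z]R^{1+\alpha}\big).
\]

Suppose next that $\lambda_0\in[N/4,4N]$. Put $Z_0(t')=Z(t)e^{i\lambda_0^3(t'-t)}$ and $y=B_0+2\Re Z_0$. Factoring $\Lambda^3-\lambda_0^3$ gives $h[(\pa_t-i\lambda_0^3)Z]_2\ls\rho$, and integrating in time gives $[Z-Z_0]\ls\rho$. Consequently $[u-y]\ls\rho+R$. The multiplier that defines $z$ equals $1$ at $\lambda_0$, so $|Z(t)|\ls[z]+\rho$.

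The key fact is that $\Sigma(y)=0$. Indeed, $y$ is periodic with frequency $\lambda_0^3\ge4^{-3}N^3$, so $\mathcal A$ takes the mean over a period. The function $\tilde f(y)$ is even in the phase of $Z_0$, so its Fourier coefficients in that phase are real. Hence the mean of $\overline{\Lambda my}\,m\tilde f(y)$ is real. Subtracting $\Sigma(y)$, we get
\[
|\Sigma(u)|\ls N[z](\rho+R)([z]+\rho+R)^\alpha+N(\rho+R)([z]+\rho)^{1+\alpha}.
\]

Since $[z](\rho+R)+\rho^2\ls\Pi$, in both cases $|\varrho|\ls N\Pi^\alpha([Z]_2+R)^{2-\alpha}$. H\"older's inequality and \eqref{Pi} give $\|\varrho\|_1\ls\Y^\alpha N^{1-\alpha}b_N^{2+\alpha}$. Now \eqref{crit} proves \eqref{src}.

\emph{Step 3: a conservation law.} A block satisfies
\[
\pa_t|v|^2+\pa_x\big(2\Re\bar v(v_{xx}+G)-|v_x|^2\big)=2\Re(\bar v_xG).
\]
Replace $v_x$ by $i\Lambda v$ and $v_{xx}$ by $-\Lambda^2v$, using \eqref{G}--\eqref{prod}. Then apply \eqref{src}, and polarize. For blocks $v_1,v_2$ at frequency $N$ we obtain $\pa_te+\pa_xj=\varrho$, where
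\begin{equation}\label{CL}
\begin{gathered}
e=v_1\bar v_2+e',\qquad j=-\big(\Lambda^2v_1\,\bar v_2+\Lambda v_1\overline{\Lambda v_2}+v_1\overline{\Lambda^2v_2}\big)+j',\qquad j'=\mathcal O(b_N^2),\\
e'=\mathcal O(N^{-2}\e^\alpha b_N^2),\qquad|e'|\ls N^{-2}\e^\alpha\mu_N^2,\qquad\|\varrho\|_1\ls(\e\Y)^\alpha b_N^2.
\end{gathered}
\end{equation}

\emph{Step 4: the bound $\Y\ls1$.} Let $(e_1,j_1,\varrho_1)$ be such a law at frequency $N$. Let $(e_2,j_2,\varrho_2)$ be the translate by $\tau$ of a law at frequency $M$, with $2\le M\le N$. Differentiating $\iint_{x<y}e_1(x)e_2(y)\,dx\,dy$ in time, we get on each unit interval $J$
\begin{equation}\label{dc}
\Big|\int_J\int(e_1j_2-j_1e_2)\Big|\ls(1+\e^\alpha\Y^2)b_N^2b_M^2.
\end{equation}
We now remove the primed terms. By Cauchy--Schwarz they all contribute $O(b_N^2b_M^2)$, except the product of $e_2'$ with the main part of $j_1$. That product also does so if $N\le2^{12}M$. If $M\le N/32$, it is bounded by $C\e^\alpha N^2M^{-2}\|v\mu_M^\tau\|_2^2$ for some block $v$ at frequency $N$. Apply \eqref{transl} at the scale $M$. Use \eqref{B1} for $K\not\sim N$, and \eqref{prod} for $K\sim N$. With \eqref{env} this gives
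\[
\|v\mu_M^\tau\|_2\ls\Y N^{-1}b_Nb_M+b_N^2\ls\Y(M/N)b_Nb_M.
\]
So this product also obeys the bound in \eqref{dc}.

Let $\mathcal F[P]$ be the integral over $\R\times J$ of the quadrilinear expression in $(u_N,\bar u_N,u_M^\tau,\overline{u_M^\tau})$ with symbol $P(\lambda_1,\dots,\lambda_4)$. Write $S_{12}=S(\lambda_1,\lambda_2)$ and $S_{34}=S(\lambda_3,\lambda_4)$. Suppose $P$ is a function of $(\lambda_1/N,\lambda_2/N,\lambda_3/M,\lambda_4/M)$ that is bounded in $C^\infty([1/3,3]^4)$. A Fourier series expansion separates its variables, so what we have proved gives
\begin{equation}\label{R1}
|\mathcal F[(S_{12}-S_{34})P]|\ls(1+\e^\alpha\Y^2)b_N^2b_M^2.
\end{equation}

For $2\le M\le N/32$, take $P=N^2/(S_{12}-S_{34})$. This bounds $N^2\|u_Nu_M^\tau\|_2^2$ by the right side of \eqref{R1}. For $M=1$, use \eqref{dc} with $e_2=(u_1^\tau)^2$, $j_2=0$ and $\varrho_2=\pa_te_2$. Here $e_2$ and $\varrho_2$ are $\mathcal O(b_1^2)$, and $P=N^2/S_{12}$ gives the same bound.

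For $N\le2^{12}M$, set
\begin{align*}
X_0&=\lambda_1+\lambda_2+\lambda_3+\lambda_4,&X_1&=\lambda_1+\lambda_2-\lambda_3-\lambda_4,\\
X_2&=\lambda_1-\lambda_2+\lambda_3-\lambda_4,&X_3&=\lambda_1-\lambda_2-\lambda_3+\lambda_4.
\end{align*}
The $x$ derivative of a product of four blocks has integral zero. So \eqref{E} and \eqref{prod} give $|\mathcal F[NX_2P]|\ls b_N^4$. Since $S_{12}-S_{34}=\frac34X_0X_1+\frac14X_2X_3$, we have
\[
(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)=\frac{X_1^2-X_2^2}4=\frac{X_1}{3X_0}(S_{12}-S_{34})-\frac{X_2}4\Big(X_2+\frac{X_1X_3}{3X_0}\Big).
\]
The left side is the symbol of the squared norm in \eqref{B2}. That squared norm is therefore also bounded by the right side of \eqref{R1}. Altogether $\Y^2\ls1+\e^\alpha\Y^2$, so $\Y\ls1$ for small $\e_0$.

\emph{Step 5: conclusion.} Integrate the law \eqref{CL} with $v_1=v_2=u_N$. For $-1\le t\le2$ we get $\|u_N(t)\|_{L^2}^2\le\|u_N(0)\|_{L^2}^2+C\e^\alpha b_N^2$. By \eqref{duh}, $u_N(t)$ differs from $1_{D_x>0}P_Nu(t)$ by $O(\e^\alpha b_N)$ in $L^2$. Hence $\|P_Nu(t)\|_{L^2}\ls c_N+\e^{\alpha/2}b_N$. This extends to all $t$, because the flow is linear outside $[-1,2]$. For $N=1$ it follows from the conservation of mass. Lemma \ref{LE} completes the proof.
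\end{proof}

\subsection{Existence, uniqueness and continuity}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The scaling $u\mapsto\lambda^{2/\alpha}u(\lambda x,\lambda^3t)$, with $\lambda\le1$, multiplies each $H^r$ norm, $r\ge0$, by at most $\lambda^{2/\alpha-1/2}$. So we may assume that $\|u_0\|_{H^{s_0}}$ is small and work on $[0,1]$. Here $s_0$ is as in Proposition \ref{PA} or \ref{PB}. In the latter we take $s_0=1$ if $\alpha\ge1/2$, and $s_0=s$ otherwise.

Let $u^n$ solve \eqref{reg} with $\nu=1/n$ and data $P_{\le n}u_0$. The smallness hypothesis of the relevant proposition holds for $u^n$. If $s_0=1$, this follows from \eqref{H1}. Otherwise apply the proposition with $s=s_0$ to the data $\theta P_{\le n}u_0$, and argue by continuity in $\theta\in[0,1]$. Hence $\|P_Nu^n\|_{L^\infty_tL^2_x}\ls c_N$ uniformly in $n$.

A subsequence converges locally uniformly on $\R\times[0,1]$ to a solution $u$ of \eqref{GK} with the same bounds. Each $P_Nu$ is continuous in time with values in $L^2$, and $N^sc_N\in\ell^2$. So $u\in C([0,1];H^s)$, with norm $\ls\|u_0\|_{H^s}$.

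If $\alpha\ge1/2$ and $s<3$, use instead the regularized equation without $\zeta$. By \eqref{H1}, Proposition \ref{PB} applies on each interval $[j,j+1]$. This gives $\|P_Nu^n(t)\|_{L^2}\le C^{1+t}c_N$, and the limit is global. Theorem \ref{T2} is proved.

Now let $s>1/\alpha$. Uniqueness and the $L^2$ Lipschitz bound follow from Proposition \ref{PA}(ii), by scaling and iteration. If a sequence of data converges in $H^s$, the corresponding sequences $(N^sc_N)$ converge in $\ell^2$. So the high frequencies of the solutions are uniformly small in $H^s$, and convergence in $C_tL^2$ improves to convergence in $C_tH^s$.

Finally let $\alpha\ge1/2$. If $s<3$, Theorem \ref{T2} bounds the $H^s$ norm on every bounded time interval. If $s\ge3$, it bounds the $H^{5/2}$ norm, and the local existence time in $H^s$ depends only on that norm. Iteration gives any $T$.
\end{proof}

\subsection{Ill-posedness}

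\begin{proof}[Proof of Theorem \ref{T3}\textup{(i)}]
We may take $s=7/2+\alpha$. Suppose that a solution exists. Then $u\in C_tH^r$ for all $r<s$, so $u$ is $C^1$ in $(x,t)$. For $t$ in a short interval $[0,T']$, the simple zero moves along a $C^1$ curve $x(t)$. Write
\[
v(y,t)=u(x(t)+y,t)=y\,g(y,t),\qquad g(y,t)=\int_0^1v_y(\theta y,t)\,d\theta.
\]
By Minkowski's inequality $g\in L^\infty_tH^{s-1}$, and $g$ does not vanish near $y=0$. Integrating $v_t+v_{yyy}-x'(t)v_y+\pa_yf(v)=0$ over $[0,T']$ shows that $\int_0^{T'}f(v)\,dt\in H^{s-2}$. Near $y=0$ this function is $|y|^\alpha y$ times a nonvanishing $H^{s-1}$ function. Hence $|y|^\alpha y$ belongs to $H^{3/2+\alpha}$ near $0$. This is false, because its localized Fourier transform has the exact order $|\xi|^{-2-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(ii)}]
We first produce growth by a large factor for
\begin{equation}\label{eps}
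v_t+v_{xxx}+\e\pa_xf(v)=0,\qquad\e\to0,
\end{equation}
and then rescale.

\emph{Step 1: an isolated resonance.} Let $p\ge5$ be a prime and let $k\ge2p$ satisfy $k\equiv2\pmod p$. The cubic $ka^3+(p-ka)^3-p$ changes sign on $((p-p^{1/3})/k,\,p/k)$. Let $a$ be a root in this interval, and put
\[
\xi=(\xi_1,\xi_2,\xi_3)=(a,\,1,\,p-ka),\qquad n=(k,-p,1).
\]
Then $\sum n_j\xi_j=\sum n_j\xi_j^3=0$, $0<a<1/2$ and $3p/4<\xi_3^3<p$.

For $l\in\Z^2$ put $\Omega(l)=l_1a^3+l_2-(l_1a+l_2)^3$. We claim that
\begin{equation}\label{res}
\Omega(l)=0\quad\text{only for}\quad l=0,\ \pm(1,0),\ \pm(0,1),\ \pm(-k,p).
\end{equation}
The cubic is irreducible over $\mathbb Q$, by Eisenstein's criterion at $p$. If $\Omega(l)=0$, then $\Omega(l)$, viewed as a polynomial in $a$, is thus a constant $\gamma$ times this cubic. If $\gamma=0$, then $l_1l_2=0$ and $l_j^3=l_j$. If $\gamma\ne0$, the two middle coefficients give $l=\gamma^{1/3}(k,-p)$, and the leading coefficient gives $\gamma^{1/3}=\gamma$. This proves \eqref{res}.

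\emph{Step 2: phase matching.} For $(\theta_1,\theta_2)\in\mathbb T^2$ put $\theta_3=p\theta_2-k\theta_1$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T^2$. For $\beta\ge3/4$ and $\sum|Z_j|\le1/8$ define
\[
\mathcal V(\beta,Z,\theta)=\beta+2\Re\sum_jZ_je^{i\theta_j},\qquad\mathcal H(\beta,Z)=\langle F(\mathcal V)\rangle .
\]
Then $\pa_{\bar Z_j}\mathcal H=\langle f(\mathcal V)e^{-i\theta_j}\rangle=f'(\beta)Z_j+\mathcal N_j(\beta,Z)$, with $\mathcal N_j=O(\beta^{\alpha-1})$. Let $c=f'(1)$. We look for $\beta(X)$ and $Z(X)$ that solve
\begin{equation}\label{ode}
3\xi_jZ_j'=i(\pa_{\bar Z_j}\mathcal H-cZ_j),\qquad j=1,2,3.
\end{equation}
Write $Z_j=r_je^{i\phi_j}$. The function $\mathcal H$ depends on the phases only through $\phi=\sum n_j\phi_j$, and \eqref{ode} becomes
\[
(\xi_jr_j^2)'=-\frac{n_j}3\pa_\phi\mathcal H,\qquad3\xi_j\phi_j'=\frac{\pa_{r_j}\mathcal H}{2r_j}-c.
\]
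We prescribe $\phi\equiv\pm\pi/2$ and
\[
\xi_jr_j^2=\eta^2I_j(y),\qquad I(y)=(ky,\ p(1-y),\ y),\qquad y_0\le y\le1-y_0,
\]
where $y_0>0$ is small and $\eta>0$ is then taken small.

Taylor's formula shows that the condition $\phi'=0$ has the form
\[
(f'(\beta)-f'(1))\sum_jn_j/\xi_j+O(\eta)=0,
\]
where the error is $O(\eta)$ in $C^1$ as a function of $\beta$. Here $f''(1)\ne0$ and $\sum n_j/\xi_j>k/a-p>0$. So this condition determines a smooth function $\beta(y)=1+O(\eta)$. Next, with $d=k+p+1$,
\[
\pa_\phi\mathcal H=-\frac{2F^{(d)}(\beta)}{k!\,p!}\,r_1^kr_2^pr_3\sin\phi+O(\eta^{d+1}),
\]
and $F^{(d)}(1)\ne0$ because $\alpha\notin\Z$. The remaining equation, $\eta^2y'=-\frac13\pa_\phi\mathcal H$, therefore has a nonvanishing right side whose sign we may choose.

We obtain a smooth solution of \eqref{ode} on an interval $[0,L]$, with $y(0)=1/2$, $\beta\ge7/8$ and $\sum r_j\le1/10$. We take $y(L)=y_0$ if $s>1$, and $y(L)=1-y_0$ if $s<1$. The waves travel to the left, so $X=L$ is the entrance and $X=0$ is the exit. Put
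\[
J_{\rm in}=\sum_j\xi_j^{2s+1}I_j(y(L)),\qquad J_{\rm out}=\xi_{j_*}^{2s+1}I_{j_*}(1/2),
\]
where $j_*=3$ if $s>1$ and $j_*=2$ if $s<1$. If $s>1$, then $J_{\rm in}\le2p$ for small $y_0$, while $J_{\rm out}\gtrsim p^{(2s+1)/3}$. If $s<1$, then $J_{\rm in}\le pa^{2s}+py_0+p^{(2s+1)/3}\le2+p^{(2s+1)/3}$ for large $k$ and small $y_0$, while $J_{\rm out}=p/2$. In both cases a large $p$ makes $J_{\rm out}/J_{\rm in}$ as large as we wish.

\emph{Step 3: an approximate solution.} Let $\tau_0$ be large. Choose smooth cutoffs $0\le\chi_j\le1$, equal to $1$ on $[0,L+3\xi_j^2\tau_0]$ and supported within distance $1$ of that interval. Let $\mathcal I$ be a compact interval whose interior contains the supports of all $\chi_j(\cdot+3\xi_j^2\tau)$, $0\le\tau\le\tau_0$.

Given a large number $K$, extend $\beta$ to a nonnegative function in $C_c^\infty(\R)$ with
\[
\beta\ge3/4\ \text{ on }\mathcal I,\qquad\beta\ge K\ \text{ on }\mathcal I\setminus[-1/K,L+1/K],\qquad|\beta'|\le C_K\beta^{1-\alpha}.
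\]
The last property holds if $\beta$ is a high power of a cutoff near the ends of its support. Let $0\le\vartheta\le1$ be smooth, equal to $1$ on $[0,L]$ and supported in $[-1/K,L+1/K]$. Extend $Z$ to $\mathcal I$ by solving \eqref{ode} with $\vartheta\mathcal N_j$ in place of $\mathcal N_j$. On either side of $[0,L]$, each $|Z_j|$ changes by only $O(1/K)$. Put
\begin{gather*}
X=\e x,\qquad\tau=\e t\in[0,\tau_0],\qquad\theta_j=\xi_j(x-\e ct)+\xi_j^3t,\\
z_j=\chi_j(X+3\xi_j^2\tau)Z_j(X),\qquad V^0=\mathcal V(\beta(X),z,\theta).
\end{gather*}
The relation $\theta_3=p\theta_2-k\theta_1$ holds by Step 1.

Inserting $V^0$ in \eqref{eps} leaves $\e\sum_{l\ne0}\mathcal R_l(X,\tau)e^{il\cdot\theta}+O(\e^2)$, and the remainder is supported in a bounded set of $X$. The $\mathcal R_l$ are smooth, supported in $\mathcal I$ and rapidly decreasing in $l$, since $V^0\ge1/2$ on $\mathcal I$. The coefficient of $e^{i\theta_j}$ is
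\[
\pa_\tau z_j-3\xi_j^2\pa_Xz_j+i\xi_j\big(\pa_{\bar Z_j}\mathcal H(\beta,z)-cz_j\big)=i\xi_j\big(\mathcal N_j(\beta,z)-\chi_j\vartheta\mathcal N_j(\beta,Z)\big).
\]
It vanishes on $[0,L]$, and its $L^2_X$ norm is $O(K^{-1/2}+K^{\alpha-1})$.

All other modes are nonresonant by \eqref{res}. Choose a finite symmetric set $\mathcal L$ of them such that the remaining ones satisfy $\sum\|\mathcal R_l\|_{L^\infty}\le1/K$, and put
\[
V=V^0-\e\sum_{l\in\mathcal L}\frac{\mathcal R_l}{i\Omega(l)}e^{il\cdot\theta}.
\]
Write $o_K(1)$ for quantities that tend to $0$ as $K\to\infty$, with the earlier parameters fixed. For $\e$ small depending on $K$, the residual $\varrho=V_t+V_{xxx}+\e\pa_xf(V)$ and the function $V$ satisfy
\begin{equation}\label{app}
\|\varrho(t)\|_{L^2}\le\e^{1/2}o_K(1),\qquad|V_x|\le C|V|^{1-\alpha},
\end{equation}
with $C$ independent of $K$ and $\e$.

\emph{Step 4: comparison with a true solution.} Let $v\in C([0,\tau_0/\e];L^2)$ solve \eqref{eps} with $v(0)=V(0)$ and $\|v(t)\|_{L^2}\le\|v(0)\|_{L^2}$. Put $w=v-V$. Test the equation for $v$ against $V$, and use $\int V_x(f(V)-f'(V)V)=0$. This gives
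\[
\frac12\|w(t)\|_{L^2}^2\le-\int_0^t\!\!\int\varrho w-\e\int_0^t\!\!\int V_x\big(f(V+w)-f(V)-f'(V)w\big).
\]
By \eqref{tay} and \eqref{app}, the last integrand is $O(w^2)$. Gronwall's inequality gives $\e^{1/2}\|w(\tau_0/\e)\|_{L^2}\le o_K(1)$.

As $\e\to0$, the quantity $\e\|V(0)\|_{L^2}^2$ stays bounded, and
\[
\e\|V(0)\|_{\dot H^s}^2\to\kappa^2:=2\sum_j\xi_j^{2s}\|z_j(\cdot,0)\|_{L^2}^2\le6\tau_0\eta^2J_{\rm in}+C+o_K(1),
\]
with $C$ independent of $\tau_0$ and $K$. At $\tau=\tau_0$ we have $|z_{j_*}|=r_{j_*}(0)+O(1/K)$ on $[-3\xi_{j_*}^2\tau_0,0]$. Project $v=V+w$ onto small neighborhoods of the frequencies $\pm\xi_{j_*}$. For small $\e$ we obtain
\[
\e\|v(\tau_0/\e)\|_{\dot H^s}^2\ge6\cdot4^{-s}\tau_0\eta^2J_{\rm out}-o_K(1).
\]
Choose the parameters of Step 2 first, then $\tau_0$, and then $K$. We can arrange that the right side exceeds $16\delta^{-4}\kappa^2$.

\emph{Step 5: scaling.} The function $u(x,t)=Av(Nx,N^3t)$ solves \eqref{GK} exactly when $v$ solves \eqref{eps} with $\e=A^\alpha N^{-2}$. Define $A$ by $AN^{s-1/2}\e^{-1/2}\kappa=\delta/2$. Then $A\sim N^{-(2s+1)/(2-\alpha)}$, and $\e\to0$ as $N\to\infty$. The data $u_0=AV(Nx,0)$ belong to $C_c^\infty$, with $\|u_0\|_{\dot H^s}\to\delta/2$ and $\|u_0\|_{L^2}=O(N^{-s})$. By Step 4, every solution as in the theorem has $\|u(T)\|_{\dot H^s}\ge2/\delta$ at the time
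\[
T=\frac{\tau_0}{\e N^3}\sim N^{\frac{\alpha(2s+1)}{2-\alpha}-1}.
\]
This time tends to $0$ because $\alpha(s+1)<1$. Taking $N$ large completes the proof.
\end{proof}

\end{document}
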